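\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title{Q-Sectional Category and Open Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Q-sectional category of Fern\'andez Su\'arez and Vandembroucq can be computed by counting the open sets needed to cover the zero set of a map to a disc. Their fibration formula then follows from the classical covering argument for Lusternik-Schnirelmann category. The same method gives a sharper formula, in which the sectional category on the fibre is replaced by the Q-sectional category.
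\end{abstract}

\maketitle

\section{Introduction}

The invariants $Q^k\cat$ of H. Scheerer, D. Stanley and D. Tanr\'e \cite{SST} approximate the Lusternik-Schnirelmann category from below. They are obtained by applying $\Omega^k\Sigma^k$ to the fibres of the Ganea fibrations. In \cite{FV}, L. Fern\'andez Su\'arez and L. Vandembroucq extended them to the sectional category of A. Schwarz \cite{Schwarz}. Given a fibration $F\to E\to B$ and compatible cofibrations $f:A\to F$ and $g:C\to E$, they proved \cite[Th. 3.8]{FV} that
\[
Q^k\secat(g)\leq (Q^k\cat(B)+1)(\secat(f)+1)-1 .
\]
For $k=0$ this contains the formula of K. Varadarajan for LS-category \cite{Varadarajan} and that of M. Farber and M. Grant for topological complexity \cite[Lemma 7]{FG}. Those two formulas follow from a short argument with open covers, which has since been adapted to other invariants (e.g. \cite[Th. 6.1]{MM}). As $Q^k\secat$ is not defined by covers, the proof in \cite{FV} takes another route. It uses the identification of Ganea fibrations with iterated joins \cite{GCV}, the Join Theorem \cite{Doeraene}, the fact that the fibrewise $Q^k$ construction preserves homotopy pull-backs, and two theorems of A. Str\o m on cofibrations \cite[Th. 9 and 12]{Strom}.

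In this paper we show that the covering argument works for every $k$, so that none of these results is needed. It suffices to cover, instead of a space $X$, the zero set of a map $X\times D^k\to D^k$ which is the projection on $X\times S^{k-1}$. We recall the definitions in Sections \ref{Ganea} and \ref{Qconstruction}, and deduce this description of $Q^k\secat$ directly from them in Section \ref{covers}. The formula above is then proved in a few lines (Theorem \ref{main}), because such a map and such a cover can simply be pulled back from $B$ to $E$. Finally, we show that $\secat(f)$ can be lowered to $Q^k\secat(f)$ in the formula (Theorem \ref{sharper}). This last result is not used in the proof of Theorem \ref{main}.

The closest earlier work known to us is that of P.-M. Moyaux and L. Vandembroucq \cite{MV} (see also \cite[Chap. 7]{CLOT}), where the $Q$-category is compared with the relative category of the pair $(X\times D^k,X\times S^{k-1})$. The idea of working on this pair is taken from there. The passage between covers and sections by cutting off homotopies is classical for $k=0$ (compare \cite{Schwarz}, \cite[Chap. 1]{CLOT}). We have not seen Proposition \ref{characterization} for $k\geq 1$, or Theorem \ref{sharper}, in the literature.

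We keep the conventions of \cite{FV}. The given spaces are compactly generated, Hausdorff and of the homotopy type of a CW-complex, and the targets of cofibrations are well-pointed and path-connected. Fibrations are Hurewicz fibrations, and $I=[0,1]$.

\section{Q-sectional category and covers of a zero set}

\subsection{Cofibrations and Ganea fibrations}\label{Ganea}

Let $f:A\to X$ be a cofibration, which we regard as an inclusion. We say that a map into $X$ \emph{deforms into $A$} if it is homotopic to a map with values in $A$. Thus $\secat(f)$ is the least $n$ such that $X$ is covered by open sets $V_0,\dots,V_n$ whose inclusions deform into $A$. The $n$th \emph{Ganea fibration} of $f$ is
\[
G_n(f)=\{(\gamma_0,\dots,\gamma_n)\in (X^I)^{n+1}\mid \gamma_0(0)=\dots=\gamma_n(0),\ \gamma_i(1)\in A\text{ for some }i\},
\]
projected to $X$ by the common origin of the paths.

A \emph{cozero set} is an open set of the form $\{t>0\}$, where $t$ is a continuous function with values in $I$. We will use two standard facts.

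\begin{enumerate}
\item[(a)] \emph{There is a map $\nu:X\to I$, equal to $1$ on $A$, such that the inclusion of $\{\nu>0\}$ deforms into $A$.} Indeed, take a retraction $(h,\lambda):X\times I\to X\times\{0\}\cup A\times I$ and put $\nu=\lambda(-,1)$. The deformation is $h$.
\item[(b)] \emph{In the definition of $\secat(f)$, the $V_j$ can be taken to be cozero sets.} Indeed, let $a:X\to K$ and $b:K\to X$ be inverse homotopy equivalences with $K$ a CW-complex, and let $(\rho_j)$ be a partition of unity subordinate to $(b^{-1}V_j)$. The sets $\{\rho_ja>0\}$ cover $X$, and $ba\simeq\id$ carries the $j$th one into $V_j$.
\end{enumerate}

\subsection{The fibrewise $Q$ construction}\label{Qconstruction}

Fix $k\geq 0$. Let $D$ be the closed unit disc of $\mathbb{R}^k$ and $S$ its boundary sphere; for $k=0$ we have $D=\{0\}$ and $S=\emptyset$. We write $\pr:X\times D\to X$ for the projection.

The $k$th fibrewise suspension of a fibration $\xi:P\to X$ is the space $\Sigma^k_XP$ over $X$ given by the push-out
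\[
\xymatrix{
P\times S\ar[r]\ar[d]_{\xi\times\id} & P\times D\ar[d]\\
X\times S\ar[r] & \Sigma^k_XP.
}
\]
Its points are written $[e,v]$ with $(e,v)\in P\times D$, or $[x,v]$ with $(x,v)\in X\times S$. The coordinate $v$ is a continuous map $\Sigma^k_XP\to D$, and the open subspace $\{|v|<1\}$ is $P\times(D\setminus S)$.

The space $Q^k_X(P)$ consists of the maps $\omega:D\to\Sigma^k_XP$ which lie over a single point $x\in X$ and satisfy $\omega(v)=[x,v]$ for $v\in S$. It is a fibration over $X$ \cite[Lemma 8]{V}, so we need not distinguish sections from homotopy sections. By the exponential law, a section is the same as a map
\begin{equation}\label{section}
\sigma:X\times D\to\Sigma^k_XP\quad\text{over $X$, with }\sigma(x,v)=[x,v]\text{ for }v\in S.
\end{equation}

By definition \cite[Def. 2.4]{FV}, $Q^k\secat(f)$ is the least $n$ (or $\infty$) for which $Q^k_X(G_n(f))\to X$ has a section. The cofibrations $\ast\to X$ and $\Delta:X\to X\times X$ give $Q^k\cat(X)$ and $Q^k\TC(X)$. These numbers do not increase with $k$, and their limits are denoted by $Q\secat$, $Q\cat$ and $Q\TC$.

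\begin{rem}
In \cite{FV} and \cite{V} the construction is written with the cube $I^k$ in place of $D$. This is only a change of coordinates. Define $\kappa_k:I^k\to D$ inductively by $\kappa_0=0$ and $\kappa_k(u,s)=(2\sqrt{s(1-s)}\,\kappa_{k-1}(u),2s-1)$. This is a quotient map with $\kappa_k^{-1}(S)=\partial I^k$. It identifies two distinct points exactly when, for some $i$, their $i$th coordinates are both $0$ or both $1$ and their later coordinates agree. These are the identifications made in the iterated suspension. They all take place in $\partial I^k$, where the maps $\omega$ are prescribed, so $\kappa_k$ identifies the two versions of $\Sigma^k_XP$ and of $Q^k_X(P)$.
\end{rem}

\subsection{Characterization of $Q^k\secat$ by covers}\label{covers}

\begin{defin}
A \emph{$k$-cover} $(\varphi;U_0,\dots,U_n)$ of $f:A\to X$ consists of a map $\varphi:X\times D\to D$ and cozero sets $U_i=\{t_i>0\}\subset X\times D$ such that
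\begin{enumerate}
\item[(i)] $\varphi(x,v)=v$ for $v\in S$;
\item[(ii)] $\varphi^{-1}(0)\subset U_0\cup\dots\cup U_n$;
\item[(iii)] each $\pr:U_i\to X$ deforms into $A$.
\end{enumerate}
\end{defin}

The function $\max(|\varphi|,t_0,\dots,t_n)$ is positive by (ii), and equals $1$ on $X\times S$ by (i). After dividing $\varphi$ and the $t_i$ by it, we may therefore always assume that
\begin{equation}\label{normal}
\max(|\varphi|,t_0,\dots,t_n)=1\quad\text{on all of }X\times D.
\end{equation}

\begin{prop}\label{characterization}
The fibration $Q^k_X(G_n(f))\to X$ has a section if and only if $f$ has a $k$-cover $(\varphi;U_0,\dots,U_n)$.
\end{prop}

\begin{proof}
Let $\sigma$ be a section, as in (\ref{section}), and let $\varphi$ be its $D$-coordinate. Then (i) holds. On the open set $\{|\varphi|<1\}$ we have $\sigma=[(\gamma_0,\dots,\gamma_n),\varphi]$, where $\gamma_i(y)$ is a path starting at $\pr(y)$ and depending continuously on $y$. With $\nu$ as in \ref{Ganea}(a), put
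\[
t_i(y)=(1-|\varphi(y)|)\,\nu\bigl(\gamma_i(y)(1)\bigr)
\]
on this set, and $t_i=0$ elsewhere. This function is continuous because $\nu$ is bounded. If $\varphi(y)=0$, some $\gamma_i(y)$ ends in $A$, so that $t_i(y)=1$. This gives (ii). On $\{t_i>0\}$, the paths $\gamma_i$ form a homotopy from $\pr$ to a map into $\{\nu>0\}$. This gives (iii).

Conversely, take a $k$-cover satisfying (\ref{normal}), and homotopies $H_i:U_i\times I\to X$ from $\pr$ to maps into $A$. Define $\gamma_i:X\times D\to X^I$ by
\[
\gamma_i(y)(s)=\begin{cases}
\pr(y)&\text{if }t_i(y)\leq\frac12,\\
H_i\bigl(y,(2t_i(y)-1)s\bigr)&\text{if }t_i(y)\geq\frac12.
\end{cases}
\]
The path $\gamma_i(y)$ starts at $\pr(y)$, and it ends in $A$ if $t_i(y)=1$. We can thus set
\[
\sigma(y)=\begin{cases}
[(\gamma_0(y),\dots,\gamma_n(y)),\varphi(y)]&\text{if }\max_i t_i(y)=1,\\
[\pr(y),\varphi(y)]&\text{if }|\varphi(y)|=1.
\end{cases}
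\]
The two conditions define closed sets, which cover $X\times D$ by (\ref{normal}), and the two formulas agree on their intersection. So $\sigma$ is a continuous map over $X$, and it satisfies (\ref{section}) by (i).
\end{proof}

\section{Q-sectional category in a fibration}

In this section $\pi:E\to B$ is a fibration over a well-pointed space, with fibre $F=\pi^{-1}(\ast)$, and
\[
\xymatrix{
A\ar[r]\ar[d]_f & C\ar[d]^g\\
F\ar[r]_{\iota} & E\ar[r]_{\pi} & B
}
\]
is a commutative diagram in which $f$ and $g$ are cofibrations. As subspaces of $E$, we thus have $A\subset F\cap C$.

\subsection{The fibration formula}

\begin{thm}[{\cite[Th. 3.8]{FV}}]\label{main}
For every $k\geq 0$,
\[
Q^k\secat(g)\leq (Q^k\cat(B)+1)(\secat(f)+1)-1.
\]
\end{thm}

\begin{proof}
We may suppose that $m=Q^k\cat(B)$ and $p=\secat(f)$ are finite. By Proposition \ref{characterization}, $\ast\to B$ has a $k$-cover with $m+1$ sets. Pull it back along $\pi\times\id_D$. We obtain a map $\varphi:E\times D\to D$ and sets $U_i=\{t_i>0\}\subset E\times D$, $0\leq i\leq m$, which satisfy (i) and (ii), and such that $\pi\circ\pr:U_i\to B$ is homotopic to the constant map $\ast$. Lifting this homotopy shows that $\pr:U_i\to E$ is homotopic to a map $r_i:U_i\to F$.

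By \ref{Ganea}(b), $F$ is covered by sets $V_j=\{\tau_j>0\}$, $0\leq j\leq p$, whose inclusions deform into $A$. Put $U_{ij}=r_i^{-1}(V_j)$. This is the cozero set of the function $t_i\cdot(\tau_j\circ r_i)$, extended by zero outside $U_i$. The $U_{ij}$ have the same union as the $U_i$, so they cover $\varphi^{-1}(0)$. On $U_{ij}$, the projection is homotopic to $r_i$, which deforms into $A\subset C$. Hence $\varphi$ and the $(m+1)(p+1)$ sets $U_{ij}$ form a $k$-cover of $g$, and Proposition \ref{characterization} gives the result.
\end{proof}

\subsection{A sharper formula}

A $k$-cover on the fibre can be used in the same way, provided that we also modify $\varphi$. We do so by composing self-maps of the disc. This is the counterpart, for covers, of the multiplication $Q^kQ^k\to Q^k$ used for products in \cite{SST} and \cite[Prop. 2.3]{FV}.

\begin{thm}\label{sharper}
For every $k\geq 0$,
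\[
Q^k\secat(g)\leq (Q^k\cat(B)+1)(Q^k\secat(f)+1)-1.
\]
\end{thm}

\begin{proof}
Suppose that $m=Q^k\cat(B)$ and $p=Q^k\secat(f)$ are finite. Take $\varphi$, $U_i=\{t_i>0\}$ and $r_i:U_i\to F$ as in the first paragraph of the previous proof, and let $(\psi;V_0,\dots,V_p)$ be a $k$-cover of $f$, with $V_j=\{\tau_j>0\}\subset F\times D$. We assume (\ref{normal}) both for $(\varphi,t_i)$ and for $(\psi,\tau_j)$.

Starting from $\varphi_0=\varphi$, define $R_i:U_i\to F\times D$ and $\varphi_{i+1}:E\times D\to D$ for $0\leq i\leq m$ by
\[
R_i=(r_i,\varphi_i),\qquad
\varphi_{i+1}=\begin{cases}
\varphi_i&\text{where }t_i\leq\frac12,\\
(2-2t_i)\,\varphi_i+(2t_i-1)\,\psi\circ R_i&\text{where }t_i\geq\frac12.
\end{cases}
\]
Let $U_{ij}=R_i^{-1}(V_j)$, which is the cozero set of $t_i\cdot(\tau_j\circ R_i)$ extended by zero. We check that $\varphi_{m+1}$ and the $U_{ij}$ form a $k$-cover of $g$.

Since $\psi$ satisfies (i), we have
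\begin{equation}\label{stay}
\varphi_i(y)\in S\ \Longrightarrow\ \varphi_{i+1}(y)=\varphi_i(y).
\end{equation}
Therefore $\varphi_{m+1}$ satisfies (i). Suppose next that $\varphi_{m+1}(y)=0$. By (\ref{stay}), none of the points $\varphi_0(y),\dots,\varphi_{m+1}(y)$ lies in $S$. As $|\varphi(y)|<1$, (\ref{normal}) gives an $i$ with $t_i(y)=1$. Then $|\psi(R_i(y))|=|\varphi_{i+1}(y)|<1$, and (\ref{normal}) gives a $j$ with $R_i(y)\in V_j$. This proves (ii). Finally, on $U_{ij}$ the projection is homotopic to $r_i$. This map factors through $\pr:V_j\to F$, so it deforms into $A\subset C$, which proves (iii). We conclude by Proposition \ref{characterization}.
\end{proof}

\begin{cor}\label{corollary}
Let $F\to E\to B$ be a fibration of well-pointed path-connected CW-complexes. For every $k\geq 0$,
\begin{enumerate}
\item[(a)] $Q^k\cat(E)\leq (Q^k\cat(B)+1)(Q^k\cat(F)+1)-1$;
\item[(b)] $Q^k\TC(E)\leq (Q^k\cat(B\times B)+1)(Q^k\TC(F)+1)-1$.
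\end{enumerate}
The same inequalities hold with $Q$ in place of $Q^k$.
\end{cor}

\begin{proof}
For (a), let $f$ and $g$ be the inclusions of the base point. For (b), use the fibration $\pi\times\pi$ and the diagonals of $F$ and $E$. Each of the invariants is constant for large $k$, which gives the last assertion.
\end{proof}

\subsection{Examples and observations}

\begin{enumerate}
\item Corollary \ref{corollary} improves on \cite[Cor. 3.9]{FV}, where the fibre contributes $\cat(F)$ or $\TC(F)$. For instance, the complex $F=S^2\cup_\alpha e^{10}$ of N. Iwase \cite{Iwase} has $\cat(F)=2$ and $Q\cat(F)=1$ \cite[Ex. 5]{SST}. For a fibration with this fibre, the upper bound for $Q\cat(E)$ drops from $3\,Q\cat(B)+2$ to $2\,Q\cat(B)+1$.

\item The fibration $\pi$ served only to produce $\varphi$, the sets $U_i$ and the maps $r_i$. If $\iota:F\to E$ is an arbitrary cofibration, a $k$-cover of $\iota$ provides these data directly. Both theorems therefore hold in that setting with $Q^k\secat(\iota)$ in place of $Q^k\cat(B)$. This recovers and sharpens \cite[Prop. 3.7]{FV}.
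\end{enumerate}

\end{document}
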